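\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\Rsym}{\R^{2\times 2}_{\mathrm{sym}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\title[Michell trusses as a $\Gamma$-limit: a short proof]{A short proof that planar Michell trusses are a $\Gamma$-limit of optimal design problems}
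\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Olbermann's theorem that planar compliance minimization with traction boundary conditions $\Gamma$-converges to the Michell truss problem as the weight vanishes. The lower bound follows from one inequality for $2\times2$ matrices and one integration by parts. The upper bound is realized by a rectangular grid of bars. No quasiconvex envelope, relaxation theorem or blow-up is needed. For varying loads, we show that the upper bound requires the loads to converge in norm, and not only weakly.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary derivation of the Michell truss problem from optimal design in two-dimensional linear elasticity. One distributes elastic material in a domain so as to minimize the compliance under a boundary load plus $\lambda$ times the weight. Kohn and Strang \cite{KS} and Allaire and Kohn \cite{AK} computed the relaxation of this problem. It was observed formally in \cite{AK} that the limit $\lambda\to\infty$ leads to Michell's trusses of least weight \cite{Mi}.

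\medskip

Olbermann \cite{O17} turned this observation into a $\Gamma$-convergence theorem. His proof uses the quasiconvex envelope of the integrand, a relaxation theorem for discontinuous integrands depending on second gradients, the blow-up method and Alberti's rank-one theorem. His later treatment \cite{O22} includes dimension three, and relies on generalized Young measures and the structure of $\mathcal A$-free measures. Babadjian, Iurlano and Rindler \cite{BIR} studied the problem with a hard constraint on the weight. They obtained the lower bound by compensated compactness, and gave their own proof of the upper bound on $C^2$ domains. Andreakis, Iurlano and Rindler \cite{AIR} have recently streamlined that argument and extended it to all Hooke's laws and dimensions. Their lower bound combines Tartar's theorem with the differentiation of measures, and their upper bound goes through the Hashin--Shtrikman bounds and a relaxation formula.

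\medskip

We stay in the planar setting of \cite{O17}, where all of these tools can be dispensed with. For a fixed load we need only Airy potentials and the inequalities of Korn, Poincar\'e and Sobolev. Varying loads require one more lemma, which rests on two textbook facts about Sobolev spaces. The proof works on every simply connected Lipschitz domain.

One point in the statement has to be corrected. In \cite{O17} the loads are assumed to converge weakly in a certain space $X$. We prove compactness and the lower bound under this assumption. The upper bound is false under it (Example~\ref{ex}). We prove the upper bound for loads that converge in the norm of $X$, and we show that on the domains of \cite{O17} it holds in no other case.

\medskip

The paper is organized as follows. Section~\ref{sec:setting} introduces the functionals and states the result for a fixed load. Section~\ref{sec:prelim} lists what we take from the literature. In Section~\ref{sec:airy} we discuss Airy potentials and loads, and state the main result, Theorem~\ref{thm:main}. Compactness and the upper bound are proved in Section~\ref{sec:upper}, and the lower bound in Section~\ref{sec:lower}. The appendix, which is not part of the proof, shows that norm convergence of the loads is necessary.

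\subsection*{Notation}
Constants $C$ may change from line to line and never depend on $\lambda$. We write $\xi:\xi'=\sum_{i,j}\xi_{ij}\xi'_{ij}$, $|\xi|^2=\xi:\xi$ and $(v_1,v_2)^\bot=(-v_2,v_1)$. The area of a set $U$ is $|U|$.

\section{Setting and the case of a fixed load}\label{sec:setting}

Throughout, $\Omega\subset\R^2$ is a bounded, simply connected Lipschitz domain, with outer normal $n$ and tangent $\tau=n^\bot$. This includes the piecewise $C^2$ domains of \cite{O17}.

Stresses are elements of $\M:=\M(\Ob;\Rsym)$, the dual of $C(\Ob;\Rsym)$, and weak~* convergence refers to this duality. We use the closed set $\Ob$ because a limit stress may charge the boundary. Integrable stresses on $\Omega$ are extended by zero and regarded as elements of $\M$. We write $\|\sigma\|_1=|\sigma|(\Ob)$, and $\|\sigma\|_2$ for the $L^2$ norm.

A \emph{load} is a distribution $g$ on $\dO$ that acts on $C^1(\R^2;\R^2)$. We let $\Sigma_g$ be the set of $\sigma\in\M$ such that
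\begin{equation}\label{eq:equil}
\int_{\Ob}\nabla\varphi:\mathrm d\sigma=\langle g,\varphi\rangle\qquad\text{for all }\varphi\in C^1(\R^2;\R^2).
\end{equation}
If $\Sigma_g\ne\emptyset$, then $g$ is \emph{balanced}: it vanishes on the maps $x\mapsto b+cx^\bot$.

\subsection{The compliance minimization problem}
For $g\in H^{-1/2}:=H^{-1/2}(\dO;\R^2)$, let $S_g=\Sigma_g\cap L^2$. These are the square integrable solutions of $\dive\sigma=0$ in $\Omega$, $\sigma n=g$ on $\dO$. For $\lambda>0$ set
\[
F_\lambda(\xi)=\begin{cases}\lambda+|\xi|^2&\text{if }\xi\neq0,\\0&\text{if }\xi=0,\end{cases}
\qquad
\G_{g,\lambda}(\sigma)=\begin{cases}\lambda^{-1/2}\int_\Omega F_\lambda(\sigma)\dd x&\text{if }\sigma\in S_g,\\+\infty&\text{otherwise.}\end{cases}
\]
The material occupies the set $\{\sigma\ne0\}$, and the two terms of $F_\lambda$ account for its weight and its compliance.

\subsection{The Michell truss problem}
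Let $\rho^0(\xi)$ be the sum of the absolute values of the eigenvalues of $\xi\in\Rsym$, so that $|\xi|\le\rho^0(\xi)\le2|\xi|$. For $\sigma\in\M$, let $\rho^0(\sigma)$ be the measure $\rho^0(\mathrm d\sigma/\mathrm d|\sigma|)\,|\sigma|$. The limit functional is
\[
\G_g(\sigma)=\begin{cases}2\rho^0(\sigma)(\Ob)&\text{if }\sigma\in\Sigma_g,\\+\infty&\text{otherwise.}\end{cases}
\]

\subsection{Gamma convergence}
\begin{theorem}\label{thm:fixed}
Let $g\in H^{-1/2}$. As $\lambda\to\infty$, sequences with $\G_{g,\lambda}(\sigma_\lambda)\le C$ are weakly~* relatively compact in $\M$, and $\G_{g,\lambda}$ $\Gamma$-converges to $\G_g$ with respect to weak~* convergence.
\end{theorem}

If $g$ is not balanced, all these functionals are identically $+\infty$. Otherwise, this is the case $g_\lambda=g$ of Theorem~\ref{thm:main}.

\begin{remark}
(i) For the lower bound we add a multiple of the null Lagrangian $\det\sigma$ to the integrand. This is the classical translation method \cite{T,KS}. Its application to $\lambda^{-1/4}\sigma_\lambda$, which tends weakly to zero in $L^2$, is the idea of \cite{BIR}; see also \cite{AIR}. Our simplification is to take the explicit multiple $2\det e(x)$, where $e$ is a smooth test strain. No localization is then needed, and the boundary is treated together with the interior.

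(ii) For the upper bound we replace the optimal rank-two laminate by two crossing families of bars on a single scale. It is known that such grids are asymptotically optimal at low volume fraction; see Bourdin and Kohn \cite{BK}. The point here is that the crude estimate they give for every $\lambda$, Lemma~\ref{lem:grid}, can replace relaxation theory altogether. Smoothing the stress beforehand is also part of the proofs in \cite{O17,BIR}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures}
Let $K\subset\Rsym$ be the convex set of matrices with eigenvalues in $[-1,1]$. Then $\rho^0(\xi)=\max_{e\in K}e:\xi$. Thus $\rho^0$ is a norm, and the usual dual formula for the total variation reads
\begin{equation}\label{eq:dual}
\rho^0(\sigma)(\Ob)=\sup\Big\{\int_{\Ob}e:\mathrm d\sigma\;:\;e\in C^1(\R^2;K)\Big\}.
\end{equation}
On bounded subsets of $\M$, weak~* convergence is equivalent to convergence in the norm
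\[
\|\sigma\|_\flat:=\sup\Big\{\int_{\Ob}e:\mathrm d\sigma\;:\;e\in C^1(\R^2;\Rsym),\ |e|\le1,\ |\nabla e|\le1\Big\}\le\|\sigma\|_1 .
\]

\subsection{The traction problem}
Let $g\in H^{-1/2}$ be balanced. By Korn's inequality and the Lax--Milgram lemma, there is a stress $\sigma^g$, namely that of the full body $\Omega$, with
\begin{equation}\label{eq:korn}
\sigma^g\in S_g,\qquad\|\sigma^g\|_2\le C\|g\|_{H^{-1/2}}.
\end{equation}

\subsection{Interpolation and extension}
The next two theorems are used only in Lemma~\ref{lem:both}, which is not needed for a fixed load.

\begin{theorem}[DeVore and Scherer \cite{DS}; {\cite[Chapter 5, Theorem 5.12]{BS}}]\label{thm:DS}
For $z\in W^{2,1}(\R^2)$ and $t>0$ one can write $z=z_1+z_2$ so that, with an absolute constant $C$,
\[
\|z_1\|_{W^{2,1}(\R^2)}+t\|z_2\|_{W^{2,\infty}(\R^2)}\le C\sum_{|\alpha|\le2}\ \sup_{|M|\le t}\int_M|\partial^\alpha z|\dd x .
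\]
\end{theorem}

\begin{theorem}[Stein {\cite[Chapter VI, Theorem 5]{St}}]\label{thm:stein}
There is one linear extension operator $E$ that is bounded from $W^{2,p}(\R^2\setminus\Ob)$ to $W^{2,p}(\R^2)$ for all $1\le p\le\infty$.
\end{theorem}

\section{Airy potentials and loads}\label{sec:airy}

\subsection{Airy potentials}
The cofactor map
\[
\cof\xi=\begin{pmatrix}\xi_{22}&-\xi_{12}\\-\xi_{12}&\xi_{11}\end{pmatrix}
\]
is a linear isometry of $\Rsym$ that preserves the determinant. A symmetric field $\sigma$ is divergence free exactly when the rows of $\cof\sigma$ are curl free. Two applications of the Poincar\'e lemma give the classical representation $\sigma=\cof D^2w$ on simply connected sets. On $\Omega$ or on a square, $w\in H^2$ if $\sigma\in L^2$. We mostly use potentials on the whole plane.

\begin{lemma}\label{lem:airy}
The elements of $\Sigma_0$ are exactly the measures of the form $\sigma=\cof D^2z$, where $z\in H^1(\R^2)$ vanishes outside $\Ob$. Moreover,
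\[
\|z\|_{H^1}\le C\|\sigma\|_1,\qquad\|\sigma\|_\flat\le C\|\nabla z\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Every measure of this form is divergence free in $\R^2$ and supported in $\Ob$, so it lies in $\Sigma_0$. Conversely, $\sigma\in\Sigma_0$ is divergence free in $\R^2$, so $\sigma=\cof D^2z$ with $\nabla z\in BV_{\mathrm{loc}}$. On the connected set $\R^2\setminus\Ob$ the function $z$ is affine, and we subtract this affine function. The first estimate follows from the Sobolev inequality $\|\nabla z\|_{L^2}\le C|D^2z|(\R^2)$ and Poincar\'e's inequality. The second is an integration by parts.
\end{proof}

\subsection{Boundary values}
Let $\gamma_0(W^{2,1}(\Omega))$ be the space of traces of $W^{2,1}(\Omega)$, with the quotient norm. Following \cite{O17}, let $X$ be the space of loads $g$ such that
\[
g^\bot=\partial_\tau V,\qquad V\cdot\tau=\partial_\tau f
\]
for some $V\in L^1(\dO;\R^2)$ and $f\in\gamma_0(W^{2,1}(\Omega))$ of mean zero on $\dO$. These functions are determined by $g$, and are called $(g^\bot)^{(1)}$ and $(g^\bot)^{(2)}$ in \cite{O17}. We set
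\[
\|g\|_X=\|V\cdot n\|_{L^1(\dO)}+\|f\|_{\gamma_0(W^{2,1}(\Omega))}.
\]

\begin{lemma}\label{lem:X}
\begin{itemize}
\item[(i)] For each $g\in X$ there is $\theta\in\Sigma_g$ with $\|\theta\|_1\le C\|g\|_X$. In particular, $g\mapsto\langle g,\varphi\rangle$ is continuous on $X$ for each $\varphi\in C^1(\R^2;\R^2)$.
\item[(ii)] Every balanced $g\in H^{-1/2}$ lies in $X$. Each $\sigma\in S_g$ has a potential $w\in H^2(\Omega)$ with $w=f$ and $\nabla w=V$ on $\dO$.
\end{itemize}
\end{lemma}

\begin{proof}
The relation $g^\bot=\partial_\tau V$ means that $\langle g,\varphi\rangle=\int_{\dO}V^\bot\cdot\partial_\tau\varphi\dd\Ha$. For smooth $w$ we have $(\cof D^2w)n=-\partial_\tau(\nabla w)^\bot$, and hence
\begin{equation}\label{eq:green}
\int_\Omega\nabla\varphi:\cof D^2w\dd x=\int_{\dO}(\nabla w)^\bot\cdot\partial_\tau\varphi\dd\Ha .
\end{equation}
By density, this holds for all $w\in W^{2,1}(\Omega)$.

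(i) Choose $w$ with trace $f$ and $\|w\|_{W^{2,1}}\le2\|g\|_X$. On $\dO$ we have $V-\nabla w=\zeta n$, where $\zeta=V\cdot n-\partial_nw$ satisfies $\|\zeta\|_{L^1(\dO)}\le C\|g\|_X$. By \eqref{eq:green}, we may take
\[
\theta=(\cof D^2w)\dd x|_\Omega+\zeta\,\tau\otimes\tau\,\Ha|_{\dO}.
\]

(ii) The set $S_g$ is not empty, by \eqref{eq:korn}. Given $\sigma\in S_g$, choose a potential $w$ such that $w$ and $\nabla w$ have mean zero on $\dO$. By \eqref{eq:equil} and \eqref{eq:green}, their traces serve as $f$ and $V$.
\end{proof}

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
Let $g\in X$ and $g_\lambda\in X\cap H^{-1/2}$ satisfy
\begin{equation}\label{eq:hyp}
g_\lambda\to g\text{ weakly in }X,\qquad\lambda^{-1/4}\|g_\lambda\|_{H^{-1/2}}\to0\qquad\text{as }\lambda\to\infty .
\end{equation}
\begin{itemize}
\item[(i)] \emph{Compactness:} If $\G_{g_\lambda,\lambda}(\sigma_\lambda)\le C$, then a subsequence of $\sigma_\lambda$ converges weakly~* in $\M$.
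\item[(ii)] \emph{Lower bound:} If $\sigma_\lambda\to\sigma$ weakly~*, then $\liminf_{\lambda\to\infty}\G_{g_\lambda,\lambda}(\sigma_\lambda)\ge\G_g(\sigma)$.
\item[(iii)] \emph{Upper bound:} Suppose that $\|g_\lambda-g\|_X\to0$. Then every $\sigma\in\M$ is the weak~* limit of stresses $\sigma_\lambda\in L^2(\Omega;\Rsym)$ with $\lim_{\lambda\to\infty}\G_{g_\lambda,\lambda}(\sigma_\lambda)=\G_g(\sigma)$.
\end{itemize}
\end{theorem}

\begin{remark}
The first condition in \eqref{eq:hyp} says that the pairs $(V\cdot n,f)$ converge weakly, which is how the hypothesis is used in \cite{O17}. The appendix shows that the additional assumption in (iii) cannot be weakened. The requirement in \cite{O17} that $\Omega$ ``contracts nicely'' is not needed.
\end{remark}

\section{Proof of compactness and upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We have $F_\lambda(\xi)\ge2\sqrt\lambda\,|\xi|$ and $F_\lambda(\xi)\ge|\xi|^2$. Therefore
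\begin{equation}\label{eq:apriori}
2\|\sigma_\lambda\|_1\le\G_{g_\lambda,\lambda}(\sigma_\lambda),\qquad\lambda^{-1/2}\|\sigma_\lambda\|_2^2\le\G_{g_\lambda,\lambda}(\sigma_\lambda).
\end{equation}
The first estimate gives the claim.
\end{proof}

The upper bound rests on three lemmas. The first turns a square integrable stress into a grid of bars. Set
\[
\Phi_\lambda(\xi)=2\sqrt\lambda\,\rho^0(\xi)+|\xi|^2 .
\]

\begin{lemma}\label{lem:grid}
Let $g\in H^{-1/2}$, $\sigma\in S_g$ and $\lambda,\e>0$. Then there is $\sigma'\in S_g$ with
\[
\|\sigma'-\sigma\|_\flat\le\e,\qquad\int_\Omega F_\lambda(\sigma')\dd x\le\int_\Omega\Phi_\lambda(\sigma)\dd x+\e .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: constant stress.} Let $U$ be an open square, $A\in\Rsym$ and $\e'>0$. We construct $z\in W^{2,\infty}(\R^2)$, compactly supported in $U$, with
\begin{equation}\label{eq:cell}
\|\nabla z\|_{L^1}\le\e',\qquad\int_UF_\lambda(A+\cof D^2z)\dd x\le|U|\,\Phi_\lambda(A)+\e'.
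\end{equation}
Write $A=\sum_{i=1}^2a_i\,\nu_i^\bot\otimes\nu_i^\bot$ with $\nu_1,\nu_2$ orthonormal. Put $b_i=|a_i|+\sqrt\lambda$ and $t_i=|a_i|/b_i$, and let $m_i$ be the characteristic function of $(0,t_i)+\mathbb Z$. Since $\sign(a_i)b_im_i$ has mean $a_i$, there is a $1$-periodic $p_i\in W^{2,\infty}(\R)$ with $a_i+p_i''=\sign(a_i)b_im_i$. For $\omega_N(x)=N^{-2}\sum_ip_i(N\nu_i\cdot x)$ we get
\[
A+\cof D^2\omega_N=\sum_i\sign(a_i)\,b_i\,m_i(N\nu_i\cdot x)\,\nu_i^\bot\otimes\nu_i^\bot .
\]
Hence $F_\lambda(A+\cof D^2\omega_N)\le\sum_i(\lambda+b_i^2)\,m_i(N\nu_i\cdot x)$. As $N\to\infty$, the average of the right-hand side over $U$ tends to
\[
\sum_i(\lambda+b_i^2)\,t_i\le\sum_i\big(\sqrt\lambda\,|a_i|+b_i|a_i|\big)=\Phi_\lambda(A).
\]
Let $z=\chi\omega_N$ with $\chi\in C_c^\infty(U;[0,1])$. Then $\nabla z=O(1/N)$ and $D^2z=\chi D^2\omega_N+O(1/N)$ uniformly. So for large $N$ the integrand in \eqref{eq:cell} has a bound that depends only on $A$ and $\lambda$. We obtain \eqref{eq:cell} by first making $|U\cap\{\chi\ne1\}|$ small and then $N$ large.

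\emph{Step 2: general stress.} Let $\delta\in(0,1)$, and fix $\eta\in C_c^\infty((0,1)^2)$ equal to $1$ on a square of area $1-\delta$. Consider the squares $Q\subset\Omega$ of a lattice of mesh $\ell$. Let $\eta_Q$ be $\eta$ rescaled to $Q$, and let $A_Q$ be the mean of $\sigma$ on $Q$. On $Q$ write $\sigma-A_Q=\cof D^2u_Q$, where $u_Q$ and $\nabla u_Q$ have mean zero, and set
\[
\sigma_\ell=\sigma-\sum_Q\cof D^2(\eta_Qu_Q)\in S_g .
\]
By Poincar\'e's inequality and scaling,
\[
\|\sigma_\ell-\sigma\|_2^2\le C_\eta\sum_Q\int_Q|\sigma-A_Q|^2\dd x\to0\qquad\text{as }\ell\to0 .
\]
Moreover, $\sigma_\ell=A_Q$ on a square $U_Q\subset Q$ of area $(1-\delta)|Q|$. Choosing first $\delta$ and then $\ell$ small, we achieve
\[
\|\sigma_\ell-\sigma\|_\flat\le\frac\e2,\qquad\int_\Omega\Phi_\lambda(\sigma_\ell)\dd x+\lambda\Big|\Omega\setminus\bigcup_QU_Q\Big|\le\int_\Omega\Phi_\lambda(\sigma)\dd x+\frac\e2 .
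\]
Let $z_Q$ be given by Step 1 on $U_Q$, and put $\sigma'=\sigma_\ell+\sum_Q\cof D^2z_Q\in S_g$. Use \eqref{eq:cell} on the finitely many squares $U_Q$, and $F_\lambda\le\lambda+\Phi_\lambda$ elsewhere. Together with Lemma~\ref{lem:airy}, this gives both claims for small $\e'$.
\end{proof}

The second lemma turns a measure into a square integrable stress, by the usual inward mollification applied to the potential.

\begin{lemma}\label{lem:smooth}
Let $g\in H^{-1/2}$ and $\sigma\in\Sigma_g$. Then there are $\sigma_\delta\in S_g$ such that $\sigma_\delta\to\sigma$ weakly~* as $\delta\to0$ and $\limsup_{\delta\to0}\int_\Omega\rho^0(\sigma_\delta)\dd x\le\rho^0(\sigma)(\Ob)$.
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, there are finitely many open sets $U_j$ covering $\Ob$, and balls $B_j$, such that $(\Ob\cap U_j)+\delta B_j\subset\Omega$ for all small $\delta>0$. Take nonnegative $\psi_j\in C_c^\infty(U_j)$ with $\sum_j\psi_j=1$ near $\Ob$. Take probability densities $k_j\in C_c^\infty(B_j)$, and put $k_{j,\delta}=\delta^{-2}k_j(\cdot/\delta)$. Write $\sigma-\sigma^g=\cof D^2z$ as in Lemma~\ref{lem:airy}. Then $z_\delta=\sum_jk_{j,\delta}*(\psi_jz)$ belongs to $C_c^\infty(\Omega)$, so
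\[
\sigma_\delta:=\sigma^g+\cof D^2z_\delta\in S_g .
\]
By the product rule, $\cof D^2(\psi_jz)=\psi_j\sigma+r_j$ with $r_j\in L^1(\R^2)$. Summing over $j$ shows that $\sum_jr_j=-\sigma^g$. Hence
\[
\sigma_\delta=\sum_jk_{j,\delta}*(\psi_j\sigma)+\sum_j(k_{j,\delta}*r_j-r_j).
\]
The second sum tends to $0$ in $L^1$. The first tends to $\sigma$ weakly~*. By Jensen's inequality, the integral of $\rho^0$ of the first sum is at most $\sum_j\int\psi_j\dd\rho^0(\sigma)=\rho^0(\sigma)(\Ob)$.
\end{proof}

The third lemma corrects the load. It provides one stress that satisfies the estimates of Lemma~\ref{lem:X}(i) and \eqref{eq:korn} at the same time, and takes the place of the right inverse of the trace operator in \cite{O17}.

\begin{lemma}\label{lem:both}
For each $h\in X\cap H^{-1/2}$ there is $\kappa\in S_h$ with $\|\kappa\|_1\le C\|h\|_X$ and $\|\kappa\|_2\le C\|h\|_{H^{-1/2}}$, where $C$ depends only on $\Omega$.
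\end{lemma}

\begin{proof}
Let $a=\|h\|_X$ and $b=\|h\|_{H^{-1/2}}$. If $a\ge b$, then $\kappa=\sigma^h$ works. So let $0<a<b$ and $t=a^2/b^2$. Lemmas~\ref{lem:X}(i) and~\ref{lem:smooth} give $\theta\in S_h$ with $\|\theta\|_1\le Ca$. Write $\theta-\sigma^h=\cof D^2z$ as in Lemma~\ref{lem:airy}. Then $z\in H^2(\R^2)$ has compact support, and $\|z\|_{H^1}\le Cb$. If $|M|\le t$, the Cauchy--Schwarz inequality gives
\[
\int_M\big(|z|+|\nabla z|+|D^2z|\big)\dd x\le\|\theta\|_1+C\sqrt t\,\big(\|z\|_{H^1}+\|\sigma^h\|_2\big)\le Ca .
\]
By Theorem~\ref{thm:DS}, $z=z_1+z_2$ with
\[
\|z_1\|_{W^{2,1}}\le Ca,\qquad\|z_2\|_{W^{2,\infty}}\le Cb^2/a .
\]
Outside $\Ob$ we have $z_1=-z_2$. By Theorem~\ref{thm:stein}, the function $y=E(z_1|_{\R^2\setminus\Ob})$ therefore satisfies both of these bounds. Replacing $z_1,z_2$ by $z_1-y,z_2+y$, we may assume that both vanish outside $\Ob$. Now
\[
\kappa:=\theta-\cof D^2z_1=\sigma^h+\cof D^2z_2
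\]
lies in $S_h$. The first expression shows that $\|\kappa\|_1\le Ca$. The second gives
\[
\|\kappa\|_2^2\le\|\kappa\|_2\|\sigma^h\|_2+\|\kappa\|_1\|D^2z_2\|_{L^\infty}\le Cb\|\kappa\|_2+Cb^2,
\]
and so $\|\kappa\|_2\le Cb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
In view of part (ii), which is proved independently below, it suffices to find $\sigma_\lambda\to\sigma$ with $\limsup_\lambda\G_{g_\lambda,\lambda}(\sigma_\lambda)\le\G_g(\sigma)$. If $\sigma\notin\Sigma_g$, any approximation by $L^2$ functions will do. Let $\sigma\in\Sigma_g$ and $\e>0$. The constants below depend only on $\Omega$.

Fix $h=g_{\lambda_0}$ with $\|h-g\|_X<\e$. By Lemma~\ref{lem:X}(i), there is $\theta\in\Sigma_{h-g}$ with $\|\theta\|_1\le C\e$. Lemma~\ref{lem:smooth}, applied to $\sigma+\theta\in\Sigma_h$, gives $\bar\sigma\in S_h$ with
\[
\|\bar\sigma-\sigma\|_\flat\le C\e,\qquad\int_\Omega\rho^0(\bar\sigma)\dd x\le\rho^0(\sigma)(\Ob)+C\e .
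\]
Lemma~\ref{lem:both} gives $\kappa_\lambda\in S_{g_\lambda-h}$ with $\limsup_\lambda\|\kappa_\lambda\|_1\le C\e$ and, by \eqref{eq:hyp}, $\lambda^{-1/2}\|\kappa_\lambda\|_2^2\to0$. (For a fixed load, take $\theta=\kappa_\lambda=0$.) Lemma~\ref{lem:grid}, applied to $\bar\sigma+\kappa_\lambda\in S_{g_\lambda}$, gives $\sigma_\lambda^\e\in S_{g_\lambda}$ with $\limsup_\lambda\|\sigma^\e_\lambda-\sigma\|_\flat\le C\e$ and
\[
\limsup_{\lambda\to\infty}\G_{g_\lambda,\lambda}(\sigma_\lambda^\e)
\le\limsup_{\lambda\to\infty}\Big(2\int_\Omega\rho^0(\bar\sigma+\kappa_\lambda)\dd x+\frac{\|\bar\sigma+\kappa_\lambda\|_2^2}{\sqrt\lambda}\Big)
\le\G_g(\sigma)+C\e .
\]
Set $\sigma_\lambda=\sigma_\lambda^{\e(\lambda)}$, where $\e(\lambda)\to0$ sufficiently slowly. Then the energy bound holds and $\|\sigma_\lambda-\sigma\|_\flat\to0$. By \eqref{eq:apriori}, $\sigma_\lambda$ is bounded in $\M$ for large $\lambda$, so it converges to $\sigma$ weakly~*.
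\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{lemma}\label{lem:point}
For all $e\in K$, $\xi\in\Rsym$ and $\lambda>0$,
\begin{equation}\label{eq:point}
2\,e:\xi\le\lambda^{-1/2}\big(F_\lambda(\xi)+2\det e\,\det\xi\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\xi\ne0$ and, after a rotation, that $e=\operatorname{diag}(e_1,e_2)$. Then
\[
|\xi|^2+2\det e\,\det\xi-(e:\xi)^2=(1-e_1^2)\xi_{11}^2+(1-e_2^2)\xi_{22}^2+2(1-e_1e_2)\xi_{12}^2\ge0 .
\]
Adding $\lambda+(e:\xi)^2\ge2\sqrt\lambda\,e:\xi$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that the lower limit is finite, and pass to a subsequence along which the energies are bounded and converge to it. By Lemma~\ref{lem:X}(i) we can pass to the limit in \eqref{eq:equil}, so $\sigma\in\Sigma_g$. We claim that
\begin{equation}\label{eq:det}
\lambda^{-1/2}\int_\Omega\psi\det\sigma_\lambda\dd x\to0\qquad\text{for every }\psi\in C^1(\R^2).
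\end{equation}
Write $\lambda^{-1/4}(\sigma_\lambda-\sigma^{g_\lambda})=\cof D^2z_\lambda$ as in Lemma~\ref{lem:airy}. By \eqref{eq:korn} and \eqref{eq:hyp}, $\lambda^{-1/4}\sigma^{g_\lambda}\to0$ in $L^2$. By \eqref{eq:apriori}, it follows that $D^2z_\lambda$ is bounded in $L^2$ and tends to $0$ in $L^1$. Lemma~\ref{lem:airy} then gives $z_\lambda\to0$ in $H^1$. Since $\cof D^2z_\lambda$ is divergence free in $\R^2$,
\[
2\int\psi\det D^2z_\lambda\dd x=\int\psi\,\cof D^2z_\lambda:D^2z_\lambda\dd x=-\int\nabla\psi\cdot(\cof D^2z_\lambda)\nabla z_\lambda\dd x\to0 .
\]
As $\det$ is a quadratic form, $\lambda^{-1/2}\det\sigma_\lambda-\det D^2z_\lambda\to0$ in $L^1$. This proves \eqref{eq:det}.

Now let $e\in C^1(\R^2;K)$. Integrate \eqref{eq:point} with $\xi=\sigma_\lambda(x)$, and use \eqref{eq:det} with $\psi=\det e$. This gives
\[
2\int_{\Ob}e:\mathrm d\sigma=\lim_{\lambda\to\infty}2\int_\Omega e:\sigma_\lambda\dd x\le\lim_{\lambda\to\infty}\G_{g_\lambda,\lambda}(\sigma_\lambda).
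\]
By \eqref{eq:dual}, the supremum of the left-hand side over $e$ is $\G_g(\sigma)$.
\end{proof}

\appendix

\section{Necessity of norm convergence of the loads}

\begin{example}\label{ex}
Let $\Omega=(0,1)^2$ and $k\in2\pi\N$. Let $h_k=(k\cos(kx_1),0)$ on the bottom side, and $h_k=0$ on the other sides. This load has $f=0$, while $V=(0,\sin(kx_1))$ on the bottom side and $V=0$ elsewhere. So $h_k\to0$ weakly in $X$, and $\|h_k\|_{H^{-1/2}}\le Ck$. Thus \eqref{eq:hyp} holds for $g=0$ and $g_\lambda=h_{k(\lambda)}$, provided that $k(\lambda)\to\infty$ and $k(\lambda)=o(\lambda^{1/4})$.

Testing \eqref{eq:equil} with $\varphi=(k^{-1}\cos(kx_1),0)$ gives $\|\sigma\|_1\ge1/2$ for every $\sigma\in S_{h_k}$. By \eqref{eq:apriori}, $\G_{g_\lambda,\lambda}\ge1$ everywhere, whereas $\G_0(0)=0$. Hence $\sigma=0$ has no recovery sequence.
\end{example}

The same happens for every sequence of loads that does not converge in norm.

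\begin{proposition}\label{prop:nec}
Assume \eqref{eq:hyp}. Suppose that some $\sigma\in\Sigma_g$ with $|\sigma|(\dO)=0$ is the weak~* limit of stresses $\sigma_\lambda$ with $\G_{g_\lambda,\lambda}(\sigma_\lambda)\to\G_g(\sigma)$. Then $\|g_\lambda-g\|_X\to0$.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(\Omega;[0,1])$. If we multiply \eqref{eq:point} by $\chi$, the argument of Section~\ref{sec:lower} gives
\[
\liminf_{\lambda\to\infty}\lambda^{-1/2}\int\chi F_\lambda(\sigma_\lambda)\dd x\ge2\int\chi\dd\rho^0(\sigma).
\]
Subtracting this from the limit of the total energy, we find
\[
\limsup_{\lambda\to\infty}\int(1-\chi)|\sigma_\lambda|\dd x\le\int(1-\chi)\dd\rho^0(\sigma)=:\e_\chi .
\]
The number $\e_\chi$ can be made arbitrarily small, because $|\sigma|(\dO)=0$.

Let $w_\lambda$ be the potential of $\sigma_\lambda$ from Lemma~\ref{lem:X}(ii). By Poincar\'e's inequality, these potentials are bounded in $W^{2,1}(\Omega)$. So every subsequence has a further subsequence that converges in $W^{1,1}(\Omega)$. Along it,
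\[
\limsup_{\lambda,\lambda'\to\infty}\|g_\lambda-g_{\lambda'}\|_X\le C\limsup_{\lambda,\lambda'\to\infty}\|(1-\chi)(w_\lambda-w_{\lambda'})\|_{W^{2,1}(\Omega)}\le C\e_\chi,
\]
with $C$ independent of $\chi$. Thus $g_\lambda$ is a Cauchy sequence in $X$ along this subsequence. A Cauchy sequence that converges weakly converges in norm, and the claim follows.
\end{proof}

On the domains of \cite{O17}, every $g\in X$ has a stress that does not charge $\dO$. Indeed, Demengel's trace theorem (\cite[Appendix]{D}; see \cite{O17} for corners) provides $w\in W^{2,1}(\Omega)$ with $w=f$ and $\partial_nw=V\cdot n$ on $\dO$. Then $\cof D^2w\in\Sigma_g$ by \eqref{eq:green}. So on these domains, and under \eqref{eq:hyp}, the upper bound holds if and only if $\|g_\lambda-g\|_X\to0$. No limit load is lost: approximating $w$ sufficiently slowly by smooth functions yields loads $g_\lambda$ that satisfy \eqref{eq:hyp} and converge to $g$ in norm.

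\end{document}
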